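\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{recoll}[thm]{Recollection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Fl}{\mathrm{Fl}}
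\newcommand{\DM}{\mathrm{DM}^{\mathrm{\acute{e}t}}}
\newcommand{\DMgm}{\mathrm{DM}^{\mathrm{\acute{e}t}}_{\mathrm{gm}}}
\newcommand{\DNgm}{\mathrm{DN}_{\mathrm{gm}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Motivic sheaves as complexes of flat motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, over every quasi-compact quasi-separated scheme, geometric \'etale motives with integral coefficients form the bounded derived category of the exact category of flat motives, those whose $\ell$-adic realisations are torsion-free sheaves. The same holds for compact motivic spectra in equal characteristic, once the exponential characteristic is inverted. Ruimy and Tubach proved that integral Nori motives in characteristic zero form the derived category of their ordinary heart. Our result lifts their theorem from Nori motives to motives themselves, and extends it to all base schemes and all coefficient rings.
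\end{abstract}

\tableofcontents

\section*{Introduction}

A complex can be taken apart in two ways. The canonical truncations break it into cohomology objects, and the stupid truncations break it into terms. To ask for the first operation on motives is to ask for the motivic t-structure, which is conjectural. We prove in this paper that the second operation always exists, over any base, and that it presents the category of motives as a bounded derived category.

\medskip
\textbf{Derived categories of sheaves and of Nori motives.}
Nori \cite{Nor} proved that the constructible derived category of a complex variety is the bounded derived category of constructible sheaves. Barrett \cite{Bar} extended this to \'etale sheaves on varieties of positive characteristic, and Tubach \cite{Tub} to rational Nori motives. Ruimy and Tubach then constructed categories $\DNgm(X,\Lambda)$ of Nori motives with coefficients in a ring, as modules over an algebra in \'etale motives, and obtained the following.

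\begin{introthm}[Ruimy, Tubach {\cite[Theorem 4.3.2]{RT1}}]\label{A}
For a qcqs $\Q$-scheme $X$ of finite dimension and a regular ring $\Lambda$ flat over $\Z$, the category $\DNgm(X,\Lambda)$ is the bounded derived category of its ordinary heart $\mathcal{M}_{\mathrm{ord}}(X,\Lambda)$.
\end{introthm}

This statement is confined to characteristic zero. It also needs a t-structure, so it describes motives only after tensoring with the Nori algebra. The closest results on motives themselves come from the cell decompositions of affine varieties given by the basic lemma of Beilinson and Nori. They were used to construct realisation functors, over a subfield of $\mathbb{C}$ by Nori, Harrer \cite{Har} and Choudhury--Gallauer \cite{CG}, and in a relative perverse form by Ivorra \cite{Ivo}.

\medskip
\textbf{Main results of this paper.}
Let $\C(X)$ be one of the following stable $\infty$-categories:
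\begin{itemize}
\item[(a)] geometric \'etale motives $\DMgm(X,\Z)$, for $X$ any qcqs scheme;
\item[(b)] compact motivic spectra $\SH(X)[1/p]^\omega$, for $X$ a qcqs scheme over a field of exponential characteristic $p$;
\item[(c)] geometric Nori motives $\DNgm(X,\Z)$, for $X$ a qcqs $\Q$-scheme.
\end{itemize}
Call an object \emph{flat} if, for every prime $\ell$, its mod $\ell$ \'etale realisation on $X[1/\ell]$ is concentrated in degree $0$. Flat objects form an exact $\infty$-category $\Fl(X)$. In case (c) they are the torsion-free objects of $\mathcal{M}_{\mathrm{ord}}(X,\Z)$.

\begin{introthm}[Theorem \ref{main}]\label{B}
In each of the three cases, the canonical functor
\[\D^b(\Fl(X))\to\C(X)\]
is an equivalence. An object whose mod $\ell$ realisations all lie in degrees $[a,b]$ has a finite filtration with successive graded pieces $P^b[-b],\dots,P^a[-a]$, where each $P^n$ is flat.
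\end{introthm}

In particular, every class in \'etale motivic cohomology $\HH^m(X,\Z(n))$ with $m\geqslant1$ is a Yoneda product of $m$ extensions of flat motives. The theorem passes to modules over a connective algebra, that is, an algebra which is a filtered colimit of objects with realisations in degrees $\leqslant0$.

\begin{introthm}[Theorem \ref{coeff} and Corollary \ref{tstr}]\label{Cthm}
The equivalence of Theorem \ref{B} holds with coefficients in any commutative ring, and for Voevodsky's Nisnevich motives in equal characteristic with $p$ inverted. Let $\A$ be a connective algebra. If compact $\A$-modules carry a bounded t-structure whose heart contains $P\otimes\A$ for every flat $P$, then they form the bounded derived category of that heart.
\end{introthm}

This contains Theorem \ref{A}, of which we obtain a new proof. It also shows that, over any scheme, a motivic t-structure on $\DMgm(X,\Z)$ would automatically make this category the derived category of its heart.

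\medskip
\textbf{The method.}
Abstract stupid truncations are the heart structures of Saunier \cite{Sau}, which relax Bondarko's weight structures. By a theorem of Saunier and Winges \cite{SW}, it suffices to construct them. This comes down to killing every class $A\to B[m]$ between flat objects by enlarging $B$.

Over a field, we apply Nori's functorial cell decompositions to finite diagrams of affine varieties. Over a discrete valuation ring, we use Ayoub's motivic nearby cycles and the logarithm, in the manner of Beilinson \cite{Bei}. In both steps we treat the rational part and the torsion separately, as in \cite{RT1}. The general case is an induction on the dimension of a projective space. It rests on the construction of \cite[Proposition 2.2]{Nor}, but we project from the generic point in place of Nori's coordinate projection. Relative purity then replaces any control of the ramification at infinity, so the argument also works in mixed characteristic.

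\medskip
\textbf{What remains open.}
We do not treat motivic spectra in mixed characteristic, nor in characteristic $p$ without inverting $p$. Our results also say nothing about the conservativity of realisations: an object with vanishing realisations is flat.

\section*{Notations and conventions}

All schemes are quasi-compact and quasi-separated (qcqs), and limits of schemes are cofiltered with affine transition maps. Gradings are cohomological. For full subcategories $\mathcal X,\mathcal Y$ of a stable $\infty$-category, $\mathcal X*\mathcal Y$ consists of the objects $M$ that sit in a triangle $X\to M\to Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative.

For an exact $\infty$-category $\E$, we write $\E\to\D^b(\E)$ for the universal exact functor to a stable $\infty$-category \cite{Kle}. If $\E$ is an abelian or ordinary exact category, this is the usual bounded derived $\infty$-category.

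\section{Preliminaries.}

\subsection{Cellular objects}

Let $\C$ be a small stable $\infty$-category, and let $\E$ be a full subcategory that contains $0$ and is closed under extensions. For $a\leqslant b$ put
\[\E_{a,b}=\E[a]*\E[a+1]*\dots*\E[b].\]
An object is \emph{cellular} if it lies in some $\E_{a,b}$. A map between objects of $\E$ is an \emph{inflation} if its cone lies in $\E$, and a \emph{deflation} if its fibre does. A \emph{class of degree $m\geqslant1$} is a map $A\to B[m]$ with $A,B\in\E$. It is \emph{effaceable} if it is killed by some inflation $B\to B'$.

\begin{lem}\label{sort}
Assume that every class $A\to B[m]$ with $m\geqslant2$ factors through $C[a]$ for some $C\in\E$ and $0<a<m$. Then the cellular objects form a stable subcategory. If moreover $\E$ generates $\C$ as a thick subcategory, then $M\oplus M[1]$ is cellular for every $M\in\C$.
\end{lem}
\begin{proof}
The fibre of a class of degree $m$ lies in $\E_{0,m-1}$. This is clear for $m=1$. For $m\geqslant2$, the factorisation and induction place it in $\E_{0,a-1}*\E_{a,m-1}$. Hence $\E[b]*\E[c]\subseteq\E_{c,b}$ for $c\leqslant b$.

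We show by induction on $b-a$ that $\E_{a,b}$ is closed under extensions. It suffices to see that $\E_{a,b}*\E[c]\subseteq\E_{a,b}$ for $a\leqslant c\leqslant b$. This is clear for $c=b$, and for $c<b$ we have
\[\E_{a,b-1}*\E[b]*\E[c]\subseteq\E_{a,b-1}*\E_{c,b-1}*\E[b]=\E_{a,b}.\]
For the last assertion, choose $M'$ with $M\oplus M'$ cellular. The cone of the projector onto $M'$ is $M\oplus M[1]$.
\end{proof}

\begin{defi}
An \emph{amplitude} on $\C$ is a pair of full subcategories $(\C^{\leqslant0},\C^{\geqslant0})$ that contain $0$, are closed under extensions and retracts, and are stable under $[1]$ and $[-1]$ respectively. We put $\C^{\leqslant n}=\C^{\leqslant0}[-n]$ and $\C^{\geqslant n}=\C^{\geqslant0}[-n]$, and we require every object to lie in $\C^{\geqslant-n}\cap\C^{\leqslant n}$ for some $n$. The objects of $\E=\C^{\leqslant0}\cap\C^{\geqslant0}$ are called \emph{flat}. A \emph{cover} of $M\in\C^{\leqslant0}$ is a map $P\to M$ with $P$ flat and with cone in $\C^{\leqslant-1}$.
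\end{defi}

A bounded t-structure is an amplitude, but no orthogonality is required in general.

\begin{prop}\label{crit}
For an amplitude on $\C$, the following are equivalent.
\begin{enumerate}
\item Every object is cellular.
\item For every $M$, the object $M\oplus M[1]$ is cellular.
\item Every object of $\C^{\leqslant0}$ has a cover.
\item Flat objects generate $\C$ as a thick subcategory, and every class is effaceable.
\end{enumerate}
We then call the amplitude \emph{cellular}. In that case $\C^{\geqslant a}\cap\C^{\leqslant b}=\E_{-b,-a}$, every map from a flat object to an object of $\C^{\leqslant-1}$ is killed by a deflation, and $\D^b(\E)\to\C$ is an equivalence.
\end{prop}
\begin{proof}
A cellular object $N$ sits, for each $n$, in a triangle
\[N^{\geqslant n}\to N\to N^{\leqslant n-1}\tag{$*$}\]
with outer terms in $\C^{\geqslant n}$ and $\C^{\leqslant n-1}$.

(2)$\Rightarrow$(3). For $M\in\C^{\leqslant0}$, take $N=M\oplus M[1]$ and $n=0$. Then $N^{\geqslant0}$ is an extension of $N$ by $N^{\leqslant-1}[-1]$, so it is flat. The cone of $N^{\geqslant0}\to M$ is an extension of $M[2]$ by $N^{\leqslant-1}$, so this map is a cover.

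(3)$\Rightarrow$(1). If $M\in\C^{\geqslant-c}\cap\C^{\leqslant0}$ with $c\geqslant1$, the cone of a cover lies in $\C^{\geqslant-c}\cap\C^{\leqslant-1}$. Induction gives $M\in\E_{0,c}$.

(1)$\Rightarrow$(4). Given a class $A\to B[m]$, let $N\in\C^{\geqslant0}$ be the cone of $A[-m]\to B$, and take $n=1$. Then $B'=N^{\leqslant0}$ is flat. The cone of $B\to B'$ lies in $\C^{\leqslant0}$, and it is an extension of $N^{\geqslant1}[1]$ by $A[1-m]$, so it is flat. This inflation kills the class.

(4)$\Rightarrow$(2). A class killed by an inflation with cone $C$ factors through $C[m-1]$. Apply Lemma \ref{sort}.

Assume now that these conditions hold. If $A$ is flat and $N\in\C^{\leqslant-1}$, a cover of the fibre of a map $A\to N$ gives a deflation onto $A$ that kills it. Finally, the triangles $(*)$ say that the amplitude is a bounded heart structure. By \cite{SW}, a stable $\infty$-category with a bounded heart structure is the stable envelope $\D^b(\E)$ of its heart.
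\end{proof}

\begin{lem}\label{eff}
\begin{enumerate}
\item Classes of degree $1$ are effaceable.
\item Effaceability is preserved by composition on either side with maps of flat objects, and by exact functors that preserve flat objects. In particular, if such a functor $\Phi$ has a right adjoint $\Psi$ and $\Psi B$ is flat, a class $\Phi A\to B[m]$ is effaceable whenever $A\to\Psi B[m]$ is.
\item Assume that all classes of degree $m-1\geqslant1$ are effaceable. Then a class of degree $m$ is effaceable if it becomes so after an inflation of its target and a deflation of its source.
\end{enumerate}
\end{lem}
\begin{proof}
A class of degree $1$ is killed by the extension that it defines. Assertion 2 holds because inflations are stable under pushout. For 3, let $A'\to A$ be the deflation and $C$ its fibre. Inflations compose, so after one inflation $B\to B'$ the class vanishes on $A'$. It then factors as $A\to C[1]\to B'[m]$, and the second map is a shift of a class of degree $m-1$.
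\end{proof}

\subsection{Flat motives}

From now on $\C$ is one of the systems (a), (b), (c) of the introduction. Its base $S$ is $\Spec\Z$, the spectrum of a prime field, and $\Spec\Q$ respectively. On schemes of infinite dimension, $\C$ is defined by continuity from schemes of finite type over $S$.

\begin{recoll}\label{facts}
We use the following facts.
\begin{enumerate}
\item The functor $\C$ sends limits of schemes to colimits. Over a Noetherian scheme, every object is dualisable on the strata of a finite stratification, and the twists of $g_*\un$, for $g$ projective, generate $\C(X)$ as a thick subcategory. Purely inseparable field extensions induce equivalences.
\item The operations $f^*$, $\otimes$ and, for $f$ separated of finite presentation, $f_!$ are defined on $\C$. So is $f_*$, for morphisms between schemes of finite type over a field or, in case (a), over an excellent discrete valuation ring. Localisation and homotopy invariance hold.
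\item For every prime $\ell$ there is a realisation $\Rh_\ell\colon\C(X)\to\D^b_c(X[1/\ell],\Z_\ell)$ that commutes with these operations. We write $R_\ell=\Rh_\ell\otimes^{\mathrm L}\F_\ell$.
\item In cases (a) and (c), $\Hom(M,N)\otimes\Q=\Hom(M_\Q,N_\Q)$ for $M,N\in\C(X)$. Moreover rigidity holds: $\ell$-power torsion motives on $X$ are the same as $\ell$-power torsion \'etale complexes on $X[1/\ell]$.
\end{enumerate}
For (a) see \cite{CD16} and \cite[\S3]{RT2}, and for (c) see \cite[\S3]{RT1}. For (b) see \cite[Appendix C]{Hoy14}, \cite[\S2.4]{BD} and \cite{EK}. In case (b), $\Rh_\ell$ commutes with $f_*$ because it commutes with $f_!$ and with Verdier duality. The latter is checked on the direct images of smooth schemes by proper maps, whose twists generate by \cite{BD}.
\end{recoll}

\begin{defi}
Let $\C(X)^{\leqslant0}$ (resp.\ $\C(X)^{\geqslant0}$) consist of the objects $M$ such that $R_\ell M$ lies in degrees $\leqslant0$ (resp.\ $\geqslant0$) for all $\ell$. We write $\Fl(X)$ for the flat objects.
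\end{defi}

This is an amplitude, because the generators $g_*\un(n)$ are bounded uniformly in $\ell$. An object is flat exactly when each $\Rh_\ell M$ is a sheaf with torsion-free stalks. A map $P\to M$ from a flat object to $M\in\C(X)^{\leqslant0}$ is a cover exactly when it is surjective on every $\HH^0\Rh_\ell$. Flat objects are preserved by $f^*$, by $\otimes$, by Tate twists, and by $f_!$ for $f$ quasi-finite.

\begin{lem}\label{spread}
Let $X=\lim X_i$ and $M\in\C(X_0)$. If $M$ lies in $\C^{\leqslant0}$ (resp.\ $\C^{\geqslant0}$) over $X$, then it does so over some $X_i$.
\end{lem}
\begin{proof}
It suffices to show that the locus where the condition holds is constructible, and we may take $X_0$ of finite type over $S$. Let $Z$ be an irreducible subscheme on which $M$ is dualisable, so that $R_\ell M$ is locally constant on $Z[1/\ell]$. If the condition holds at the generic point, it holds on $Z$. If it fails there for some $\ell$, it fails on the dense open subset $Z[1/\ell]$. We conclude by Noetherian induction.
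\end{proof}

\subsection{Lemmas on isogenies}

In this subsection we are in case (a) or (c). An \emph{isogeny} is a map whose cone is killed by a nonzero integer.

\begin{lem}\label{isog}
Let $X$ be Noetherian of finite dimension, and let $M\in\C(X)^{\leqslant0}$. Assume that there are a map $u\colon P\to M$ with $P$ flat and an integer $n\geqslant1$ that kills the cokernel of $\HH^0\Rh_\ell(u)$ for all $\ell$. Then $M$ has a cover.
\end{lem}
\begin{proof}
Let $C\in\C(X)^{\leqslant0}$ be the cone of $u$, and let $C'$ be the fibre of $n\colon C\to C$. As $n$ kills $\HH^0\Rh_\ell C$, the map $C'\to C$ is surjective on every $\HH^0\Rh_\ell$. By rigidity, $C'$ is a finite sum of constructible torsion complexes on the schemes $X[1/\ell]$, for $\ell\mid n$. Their sheaves $\HH^0$ are generated by finitely many sections, and these lift \'etale-locally to the complexes.

There are thus an \'etale map $e\colon U\to X$, with $U$ affine, and a map $e_!\un\to C'$ such that $e_!\un\to C$ is a cover. The object $M\times_Ce_!\un$ is an extension of $e_!\un$ by $P$, hence flat. Its map to $M$ has the same cone as $e_!\un\to C$, so it is a cover.
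\end{proof}

\begin{lem}\label{trunc}
Let $k$ be a separably closed field and $M\in\C(k)$. Assume that one nonzero integer kills $\HH^q\Rh_\ell M$ for all $q\geqslant1$ and all $\ell$. Then there is an isogeny $M_0\to M$ that realises to $\tau^{\leqslant0}\Rh_\ell M\to\Rh_\ell M$ for all $\ell$.
\end{lem}
\begin{proof}
The complex $T=\bigoplus_\ell\tau^{\geqslant1}\Rh_\ell M$ is bounded, with finite cohomology groups. It therefore defines a constant torsion object of $\C(k)$. By rigidity, the truncation maps come from a map $M\to T$. Let $M_0$ be its fibre.
\end{proof}

\section{Flat motives over a field.}

\subsection{Cell decompositions of finite diagrams}

In this subsection we are in case (a) or (b), and $\Omega$ is an uncountable algebraically closed field over $S$. For an affine variety $f\colon Z\to\Spec\Omega$, let $M(Z)$ be the dual of $f_*\un$. This is a covariant functor to $\C(\Omega)$ that realises to \'etale homology. On smooth varieties it is the usual homological motive.

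\begin{lem}[Beilinson]\label{basic}
Let $U$ be an affine variety of dimension $\leqslant d$, and let $Z_0\subseteq U$ be closed of dimension $<d$. There is a closed subset $Z\supseteq Z_0$ of dimension $<d$ such that the cone of $M(Z)\to M(U)$ lies in $\Fl(\Omega)[d]$.
\end{lem}
\begin{proof}
Enlarge $Z_0$ so that its complement is smooth, affine and of pure dimension $d$, or empty. Embed $U$ in a projective space and fix $\ell$ invertible in $\Omega$. By \cite[Lemma 3.3]{Bei} and its proof, the hyperplanes $H$ such that
\[\HH^q(U,Z_0\cup(U\cap H);\F_\ell)=0\quad\text{for } q\neq d\]
contain a dense open subset of the dual projective space. As $\Omega$ is uncountable, one general hyperplane works for all $\ell$.
\end{proof}

For a small category $I$, let $\mathcal P(I)$ be the smallest stable subcategory of presheaves of spectra on $I$ that contains the representable objects $y(i)$. A functor $\varphi\colon I\to I'$ induces an exact functor $\varphi_!\colon\mathcal P(I)\to\mathcal P(I')$. We call a finite category \emph{direct} if it has no cycle of non-identity arrows. Let $\mathrm{SmAff}$ be the category of smooth affine $\Omega$-schemes.

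\begin{lem}\label{finite}
Every object of $\mathcal P(\mathrm{SmAff})$ has the form $\varphi_!E$, for a finite direct category $I$, a functor $\varphi\colon I\to\mathrm{SmAff}$ and an object $E\in\mathcal P(I)$.
\end{lem}
\begin{proof}
By induction, it suffices to treat the cone of a map $y(U)[s]\to\varphi_!E$. Such a map is an element of $\pi_s$ of the coend
\[(\varphi_!E)(U)=E\otimes_I\Hom(U,\varphi(-)).\]
As $I$ is finite, the functor $\Hom(U,\varphi(-))$ is the filtered union of its finite subfunctors $J$. The element thus comes from some $E\otimes_IJ$.

Add to $I$ an object $o$ with $\Hom(o,i)=J(i)$ and with no non-identity arrow into $o$. This gives a finite direct category, to which we extend $\varphi$ by $\varphi(o)=U$. The left Kan extension $E'$ of $E$ has value $E\otimes_IJ$ at $o$. Hence our map comes from a map $y(o)[s]\to E'$, whose cone is the required object.
\end{proof}

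\begin{prop}\label{cells}
The exact functor $\mathcal P(\mathrm{SmAff})\to\C(\Omega)$ that extends $M$ takes cellular values.
\end{prop}
\begin{proof}
Consider an object $\varphi_!E$ as above. We construct closed subfunctors
\[\emptyset=\varphi_{-1}\subseteq\varphi_0\subseteq\dots\subseteq\varphi_D=\varphi\]
such that $\dim\varphi_d(i)\leqslant d$ and the cone of $M(\varphi_{d-1}(i))\to M(\varphi_d(i))$ lies in $\Fl(\Omega)[d]$. Given $\varphi_d$, choose the $\varphi_{d-1}(i)$ one at a time, sources before targets. At the object $i$, apply Lemma \ref{basic} to the closure of the union of the images of the $\varphi_{d-1}(i')$ under the finitely many non-identity arrows $i'\to i$. Let $\Phi_d\colon\mathcal P(I)\to\C(\Omega)$ be the exact extension of $M\circ\varphi_d$.

There are no nonzero classes of positive degree between finite sums of representable objects of $\mathcal P(I)$. By Lemma \ref{sort}, $E$ has a finite increasing filtration $(E_s)$ whose $s$-th graded piece is a finite sum of objects $y(i)[s]$. The $(d,s)$-th graded piece of the bifiltered object $(\Phi_d(E_s))_{d,s}$ then lies in $\Fl(\Omega)[d+s]$. The total filtration $\colim_{d+s\leqslant n}\Phi_d(E_s)$ has as $n$-th graded piece the sum of those with $d+s=n$. Hence $\Phi_D(E)$ is cellular.
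\end{proof}

\subsection{The theorem over a field}

\begin{thm}\label{field}
For every field $k$ over $S$, the amplitude of $\C(k)$ is cellular.
\end{thm}
\begin{proof}
\underline{Step 1:} A dense subcategory. Let $\mathcal T\subseteq\SH(\Omega)^\omega$ consist of the Tate twists of the images of objects of $\mathcal P(\mathrm{SmAff})$.

The category $\SH^{S^1}(\Omega)$ is the localisation of presheaves of spectra on $\mathrm{SmAff}$ at the empty scheme, the affine Nisnevich squares and the $\mathbb A^1$-projections \cite[\S\S2.3, 3.3]{AHW}. These relations are objects of $\mathcal P(\mathrm{SmAff})$. By \cite{Nee}, a Verdier quotient of $\mathcal P(\mathrm{SmAff})$ is therefore a full dense subcategory of $\SH^{S^1}(\Omega)^\omega$. Moreover $\SH(\Omega)^\omega$ is the sequential colimit of $\SH^{S^1}(\Omega)^\omega$ along the tensor product with the Tate sphere \cite{Rob}.

It follows that $\mathcal T$ is a stable subcategory whose retracts give all compact objects. This remains true of its essential image after inverting a set of integers. As in Lemma \ref{sort}, the object $M\oplus M[1]$ comes from $\mathcal T$ for every compact object $M$ of $\SH(\Omega)[1/p]$ or of $\SH(\Omega)_\Q$. By Proposition \ref{cells}, objects of $\mathcal T$ are cellular in $\C(\Omega)$. This settles case (b) over $\Omega$.

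\underline{Step 2:} Case (a) over $\Omega$. As $\Omega$ is algebraically closed, $\SH(\Omega)_\Q\simeq\DM(\Omega,\Q)$ by \cite[\S16.2]{CD19}. For $M\in\C(\Omega)^{\leqslant0}$, Step 1 thus gives an isogeny $N\to M\oplus M[1]$ with $N$ cellular.

For $q\geqslant1$, the groups $\HH^q\Rh_\ell N^{\geqslant0}=\HH^q\Rh_\ell N$ are killed by one integer. Lemma \ref{trunc} gives $P\to N^{\geqslant0}$ with $\Rh_\ell P=\HH^0\Rh_\ell N^{\geqslant0}$. This module is torsion-free, so $P$ is flat. The composite $P\to N\to M$ satisfies the hypothesis of Lemma \ref{isog}, so $M$ has a cover.

\underline{Step 3:} Cases (a) and (b) over any field. Let $M\in\C(k)^{\leqslant0}$, and choose $\Omega\supseteq k$. By Lemma \ref{spread}, a cover of $M_\Omega$ spreads out to a cover over a nonzero finitely generated $k$-algebra. Restricting to a closed point gives a cover $P\to g^*M$, for a finite extension $g\colon\Spec k'\to\Spec k$. By invariance under purely inseparable extensions, we may take $g$ \'etale. Then $g_!P\to M$ is a cover.

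\underline{Step 4:} Case (c). By continuity we may assume $k\subseteq\mathbb C$. Then $\C(k)=\D^b(\mathcal M(k,\Z))$ by \cite[Theorem 2.3.6]{RT1}. An object $M\in\C(k)^{\leqslant0}$ is represented by a complex $M^\bullet$ in degrees $\leqslant0$. If $n$ kills the torsion of $M^0$, then $nM^0$ is flat, and Lemma \ref{isog} applies to $nM^0\to M$.
\end{proof}

\section{Relative flat motives.}

Consider the assertion
\begin{itemize}
\item[$(\mathrm E_m)$] on every $S$-scheme, every class of degree $m$ is effaceable.
\end{itemize}
It holds for $m=1$. In the next three subsections we fix $m\geqslant2$ and assume $(\mathrm E_{m-1})$. All classes have degree $m$ unless stated otherwise. By Lemma \ref{eff}, to efface a class we may freely inflate its target and deflate its source.

\subsection{Effaceability is local}

\begin{lem}\label{local}
Let $\alpha\colon A\to B[m]$ be a class on $X$.
\begin{enumerate}
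\item If $\alpha$ is effaceable on a limit $\lim X_i$ of $X$-schemes, it is effaceable on some $X_i$.
\item If $\alpha$ is effaceable after a smooth surjective base change, it is effaceable.
\item Let $i\colon Z\to X$ be a finitely presented closed immersion. If $\alpha$ is effaceable on $X\setminus Z$, then after an inflation of $B$ it factors through $i_*i^*A$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion follows from continuity and Lemma \ref{spread}. Let $e\colon U\to X$ be separated and \'etale, with $e^*\alpha$ effaceable. By Lemma \ref{eff}(2), the composite $e_!e^*A\to A\to B[m]$ is effaceable. Taking $U=X\setminus Z$ gives 3. If $e$ is surjective, then $e_!e^*A\to A$ is a deflation, so $\alpha$ is effaceable. This gives 2, because a smooth surjection has a section over an affine \'etale cover.
\end{proof}

\subsection{Discrete valuation rings}

In this subsection we are in case (a). Let $V$ be a strictly henselian excellent discrete valuation ring with uniformiser $\varpi$. Let $j\colon\Spec K\to\Spec V$ and $i\colon\Spec k\to\Spec V$ be its two points, and put $\chi=i^*j_*$. Let $I$ be the absolute Galois group of $K$. For $\ell$ invertible in $k$ we have $\Rh_\ell\chi(B)=\mathrm R\Gamma(I,\Rh_\ell B)$, and $I$ has $\ell$-cohomological dimension $1$.

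\begin{recoll}\label{ayoub}
Let $\un\to\K\to\un(-1)$ be the Kummer extension attached to $\varpi$. It is a flat motive over $K$. For $B\in\C(K)$ put
\[\chi_N=\chi(B_\Q\otimes\Sym^N\K_\Q),\]
with transition maps induced by $\un\to\K$. Ayoub proved that the unipotent nearby motive $\Upsilon=\colim_N\chi_N$ is a compact object of $\DM(k,\Q)$; see \cite[\S\S10--11]{Ayo}.
\end{recoll}

\begin{lem}\label{nearby}
For every $B\in\Fl(K)$ there is an inflation $B\to B'$ such that a nonzero multiple of $t\colon\chi(B)\to\chi(B')$ factors through an object of $\C(k)^{\leqslant0}$.
\end{lem}
\begin{proof}
Let $r$ be the rank of $\Rh_\ell B$. It is the trace of the identity of $B$, so it does not depend on $\ell$.

\underline{Step 1:} The transition $\theta\colon\chi_N\to\chi_{N+r}$ is already defined after inverting $(N+r)!$. We claim that it vanishes on $\HH^1$ of the realisation with coefficients in $F$, where $F=\Q_\ell$, or $F=\F_\ell$ with $\ell>N+r$.

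The kernel $I'$ of the tame character $I\to\Z_\ell(1)$ has order prime to $\ell$. Let $\sigma$ be a generator of $\Z_\ell(1)$, and let $W$ be the space of $I'$-invariants in the realisation of $B$. Then $\HH^1$ of $\chi_N$ is the space of coinvariants $(W\otimes J_N)_\sigma$. Here $J_N\subseteq F[x]$ consists of the polynomials of degree $\leqslant N$, with $\sigma(x)=x+1$, and the transitions are the inclusions.

Only the generalised eigenspace of $\sigma$ on $W$ for the eigenvalue $1$ contributes. It is an iterated extension of at most $r$ trivial representations. Coinvariants are right exact, and $(J_a)_\sigma\to(J_{a+1})_\sigma$ is zero for $a<N+r$. The claim follows.

\underline{Step 2:} Let $c_N\colon\chi_N\to\Upsilon$ be the canonical map. As $\Upsilon$ is compact, $c_N$ has a section $s$ for large $N$. As $\chi_0$ is compact, we may increase $N$ so that the transition $\chi_0\to\chi_N$ equals $sc_0$. The idempotent $e=sc_N=sc_{N+r}\theta$ of $\chi_N$ then fixes this transition and factors through $\theta$.

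Put $B'=B\otimes\K^{\otimes N}$ and $Q=\chi(B')$. The map $B\to B'$ is an inflation, and rationally it lands in the symmetric tensors. Extending $e$ by zero on the complement of the summand $\chi_N\subseteq Q_\Q$, we get an idempotent of $Q_\Q$ with $et=t$. By Step 1, $e$ vanishes on $\HH^1\Rh_\ell Q\otimes\Q$ for all $\ell$. The map $e$ and its factorisation through $\theta$ exist after inverting a single integer. Hence $e$ also vanishes on $\HH^1R_\ell Q=\HH^1\Rh_\ell Q/\ell$ for almost all $\ell$.

\underline{Step 3:} Choose $n\geqslant1$ such that $n(1-e)$ comes from an endomorphism $\varepsilon$ of $Q$, and let $C$ be its cone. Since $e\varepsilon=0$ rationally, $e$ factors through $C_\Q$, and so does $t=et$.

The complex $\Rh_\ell C$ lies in degrees $\leqslant1$, and its $\HH^1$ is the cokernel of $\varepsilon$ on $\HH^1\Rh_\ell Q$. By Step 2, this group is finite for all $\ell$ and zero for almost all $\ell$. Lemma \ref{trunc} gives an isogeny $C_0\to C$ with $C_0\in\C(k)^{\leqslant0}$. Then $t$ factors rationally through $C_0$, so a nonzero multiple of $t$ factors through $C_0$.
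\end{proof}

\begin{prop}\label{trait}
Every class of degree $m$ over an excellent discrete valuation ring is effaceable.
\end{prop}
\begin{proof}
By Lemma \ref{local}, we may assume that the ring is strictly henselian. Let $\alpha\colon A\to B[m]$ be a class. By Theorem \ref{field} over $K$ and Lemma \ref{local}(3), we may assume that $A=i_*A_0$.

By Theorem \ref{field} over $k$, the class $A_0\to i^*B[m]$ is killed by a deflation of $A_0$. After this deflation, $\alpha$ factors through $j_!j^*B[m]$. So we may also assume that $B=j_!B_0$.

Since $i^!j_!=\chi[-1]$, the class $\alpha$ is a map $A_0\to\chi(B_0)[m-1]$. Inflate $B_0$ as in Lemma \ref{nearby}. Then a nonzero multiple $n\alpha$ factors through an object of $\C(k)^{\leqslant-1}$, so it is killed by a deflation of $A_0$. We may therefore assume that $n\alpha=0$.

Let $M$ be the fibre of $\alpha$. As $m\geqslant2$, it lies in $\C^{\leqslant0}$ and $\HH^0\Rh_\ell M=\Rh_\ell A$. Multiplication by $n$ on $A$ lifts to a map $A\to M$, so Lemma \ref{isog} gives a cover $P\to M$. The composite $P\to A$ is a deflation that kills $\alpha$.
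\end{proof}

\subsection{Projective spaces}

Let $T$ be the spectrum of a field or, in case (a), of an excellent discrete valuation ring. Put $P=\PP^n_T$ with $n\geqslant1$. Let $\xi$ be the generic point of the closed fibre of $P$, and put $T'=\Spec\mathcal O_{P,\xi}$. This is a scheme of the same kind as $T$.

The map $T'\to P$ defines a section $q$ of $P'=P\times_TT'$. Projection from $q$ is an $\mathbb A^1$-bundle
\[\pi\colon P'\setminus q\to\PP^{n-1}_{T'}.\]
Let $Z\subset P$ be a hypersurface of positive degree that does not contain $\xi$. Its preimage $Z'\subset P'$ avoids $q$, so $Z'\to\PP^{n-1}_{T'}$ is finite and surjective. We denote objects on $P$ and their pullbacks to $P'\setminus q$ by the same letter.

\begin{lem}\label{nori}
Let $B\in\Fl(P)$ be dualisable on each fibre of $P\setminus Z\to T$. Then there is an inflation $B\to B'$ on $P'\setminus q$ such that $\pi_*B'$ is flat.
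\end{lem}
\begin{proof}
Let $F$ be the extension by zero of $B|_{P\setminus Z}$. We first show that $\pi_*F[1]$ is flat. Fix $\ell$, work over $\Z[1/\ell]$, and put $G=R_\ell F$.

Let $\widetilde P$ be the blow-up of $P'$ along $q$. Let $E$ be its exceptional divisor and $\kappa\colon P'\setminus q\to\widetilde P$ the inclusion of the complement. Then $\pi=\bar\pi\kappa$ for a $\PP^1$-bundle $\bar\pi$, of which $E$ is a section. Let $b\colon\widetilde P\to P$ be the projection.

The pair $(\widetilde P,E)$ is a limit of open parts of the blow-up of $P\times_TP$ along the diagonal, with its exceptional divisor. The latter is a smooth pair over the first factor $P$. Relative purity therefore gives
\[\kappa_*\kappa^*b^*G\simeq\kappa_*\F_\ell\otimes b^*G.\]
The pair $(\widetilde P,E)$ is also smooth over $\PP^{n-1}_{T'}$, so $\kappa_*\F_\ell$ commutes with restriction to a geometric fibre $L$ of $\bar\pi$. The line $L$ maps into a fibre of $P\to T$. Hence $G|_L$ is locally constant away from $Z'$, and in particular near $q$, so the displayed projection formula holds on $L$ as well.

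By proper base change, the stalk of $\pi_*G$ at the point below $L$ is thus $\mathrm R\Gamma(L\setminus q,G)$. It vanishes in degrees $\geqslant2$, because $L\setminus q$ is an affine curve. It vanishes in degree $0$, because $G|_L$ is the extension by zero of a local system across the nonempty finite set $L\cap Z'$. This proves that $\pi_*F[1]$ is flat.

Following Nori, let $B'$ be the cone of $\pi^*\pi_*F\to F\to B$. It is an extension of $\pi^*\pi_*F[1]$ by $B$, so $B\to B'$ is an inflation. By homotopy invariance, $\pi_*B'$ is the cone of $\pi_*F\to\pi_*B$. This cone is the direct image of $B|_{Z'}$ under a finite map, hence is flat.
\end{proof}

\begin{prop}\label{proj}
For every $T$ as above and every $n\geqslant0$, every class of degree $m$ on $\PP^n_T$ is effaceable.
\end{prop}
\begin{proof}
We argue by induction on $n$, for all $T$ at once. The case $n=0$ is Theorem \ref{field} and Proposition \ref{trait}. Let $n\geqslant1$, and let $\alpha\colon A\to B[m]$ be a class on $P$.

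By the case $n=0$ for $T'$, the class is effaceable on a neighbourhood of $\xi$. By Lemma \ref{local}(3), we may assume that $A$ is supported on a closed subset not containing $\xi$. On each fibre of $P\to T$, the object $B$ is dualisable outside a proper closed subset, whose closure in $P$ does not contain $\xi$. We can therefore choose a hypersurface $Z$ as above that supports $A$ and satisfies the hypothesis of Lemma \ref{nori}.

We first work on $P'\setminus q$, with the inflation $B\to B'$ of that lemma. As $A$ is supported on the finite $\PP^{n-1}_{T'}$-scheme $Z'$, the object $\pi_*A$ is flat. The counit $\pi^*\pi_*A\to A$ is surjective on stalks, so it is a deflation. The composite
\[\pi^*\pi_*A\to A\to B[m]\to B'[m]\]
is adjoint to a class $\pi_*A\to\pi_*B'[m]$ on $\PP^{n-1}_{T'}$, which is effaceable by induction. By Lemma \ref{eff}, $\alpha$ is effaceable on $P'\setminus q$.

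Since $A$ vanishes along $q$, Lemma \ref{local}(3) shows that $\alpha$ is effaceable on $P'$. By Lemma \ref{local}(1), it is effaceable on $P\times_TW$ for some open neighbourhood $W$ of $\xi$ in $P$. As $W\to T$ is smooth and surjective, Lemma \ref{local}(2) finishes the proof.
\end{proof}

\subsection{The derived category of flat motives}

\begin{thm}\label{main}
For every $S$-scheme $X$, the amplitude of $\C(X)$ is cellular. In particular, $\D^b(\Fl(X))\to\C(X)$ is an equivalence.
\end{thm}
\begin{proof}
We first deduce $(\mathrm E_m)$ from $(\mathrm E_{m-1})$. By continuity and Lemmas \ref{spread} and \ref{local}, it suffices to efface a class $\alpha$ on an affine scheme $X$ of finite type over $S$. Choose an immersion $\iota\colon X\to\PP^n_S$. Since $\alpha=\iota^*\iota_!\alpha$, it suffices to efface $\iota_!\alpha$. By Lemma \ref{local}, we may replace $S$ by its local schemes, and Proposition \ref{proj} applies. Hence all classes of all degrees are effaceable.

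It remains to check that flat objects generate $\C(X)$ as a thick subcategory. We may assume that $X$ is of finite type over $S$. By Theorem \ref{field} and Lemma \ref{spread}, any object is cellular on a nonempty open subset of $X$. Extension by zero and closed direct image preserve flat objects, so localisation and Noetherian induction give the generation. We conclude by Proposition \ref{crit}.
\end{proof}

\section{Applications.}

\subsection{Change of coefficients}

A commutative algebra $\A$ in $\Ind\C(X)$ is \emph{connective} if its underlying object lies in $\Ind(\C(X)^{\leqslant0})$. This subcategory is closed under colimits, under extensions, and under tensoring with flat objects. We write $\C_\A$ for the category of compact $\A$-modules.

\begin{thm}\label{coeff}
Let $\A$ be connective. Every amplitude on $\C_\A$ for which the modules $P\otimes\A$, with $P\in\Fl(X)$, are flat is cellular.
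\end{thm}
\begin{proof}
Let $\E_0$ be the closure of the modules $P\otimes\A$ under extensions. It generates $\C_\A$ as a thick subcategory, and its objects have connective underlying objects. For $B\in\E_0$ and $m\geqslant1$, a map $P\otimes\A\to B[m]$ therefore corresponds to a map out of $P$ that factors through $\C(X)^{\leqslant-1}$. By Theorem \ref{main}, it is killed by a deflation of $P$.

We claim that every $A\in\E_0$ receives a map $P\otimes\A\to A$ with fibre in $\E_0$. Let $A'\to A\to A''$ be an extension in $\E_0$, and suppose that $P'$ and $P''$ work for $A'$ and $A''$. After a deflation of $P''$, the map $P''\otimes\A\to A''$ lifts to $A$, and then $P'\oplus P''$ works for $A$. This proves the claim.

Combining the two paragraphs, every class $A\to B[m]$ in $\E_0$ is killed by a map onto $A$ with fibre $C\in\E_0$. It thus factors through $C[1]$. By Lemma \ref{sort}, $M\oplus M[1]$ is cellular with respect to $\E_0$ for every $M\in\C_\A$. Proposition \ref{crit} applies.
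\end{proof}

\begin{rem}
Every commutative ring $\Lambda$ is a connective algebra in cases (a) and (c). Its compact modules are $\DMgm(X,\Lambda)$ and $\DNgm(X,\Lambda)$, by \cite[Corollary 3.2.7]{RT1} and the remark that follows it. Here one may take the amplitude given by the Tor-amplitude of the $\ell$-adic stalks, which are perfect complexes over $\Z_\ell\otimes\Lambda$.

In case (b), the suspension spectrum of a smooth variety over the prime field lies in $\C^{\leqslant0}$. Hence the pullback of a very effective algebra over that field is connective. This applies to $\mathrm H\Z[1/p]$, which is a quotient of the very effective spectrum $\mathrm{MGL}[1/p]$ \cite{Hoy15}. Its compact modules are Voevodsky's Nisnevich motives, with the amplitude defined by the $R_\ell$.
\end{rem}

\subsection{t-structures and realisation functors}

\begin{cor}\label{tstr}
Let $\A$ be connective. Assume that $\C_\A$ has a bounded t-structure whose heart $\mathcal H$ contains $P\otimes\A$ for all $P\in\Fl(X)$. Then $\D^b(\mathcal H)\to\C_\A$ is an equivalence.
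\end{cor}
\begin{proof}
Apply Theorem \ref{coeff} to the amplitude given by the t-structure.
\end{proof}

For the ordinary t-structure on $\DNgm(X,\Lambda)$, this is Theorem \ref{A}. The corollary also applies, over any scheme, to any bounded t-structure on $\DMgm(X,\Z)$ or $\DMgm(X,\Q)$ for which the $\ell$-adic realisations are t-exact and jointly conservative.

\begin{cor}
Let $H\colon\C(X)\to\mathcal B$ be a cohomological functor to an abelian category, such that $H(P[n])=0$ for $P$ flat and $n\neq0$. Then $H|_{\Fl(X)}$ extends, in an essentially unique way, to an exact functor $\C(X)\to\D^b(\mathcal B)$.
\end{cor}
\begin{proof}
The restriction of $H$ to $\Fl(X)$ is exact. Use Theorem \ref{main} and the universal property of $\D^b(\Fl(X))$.
\end{proof}

For $k\subseteq\mathbb C$ and Nori's universal cohomological functor, this gives a realisation $\DMgm(k,\Z)\to\D^b(\mathcal M(k,\Z))$ as in \cite{Har,CG}. The corollary shows that such a realisation is determined by its restriction to flat motives, and that the construction is available over every scheme.

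\end{document}
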